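\documentclass{amsart}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Per}{Per}

\title[Cw-hyperbolicity and universality]{Continuum-wise hyperbolicity and the universality of measures of maximal entropy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 37D20; Secondary 37A35, 37B40, 37B45}
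\keywords{Cw-hyperbolicity, measures of maximal entropy, Choquet simplex, periodic points}

\begin{document}

\begin{abstract}
We prove that every ergodic automorphism of finite positive entropy is isomorphic to the unique measure of maximal entropy of a topologically mixing cw-hyperbolic homeomorphism of a two-dimensional Peano continuum. For each finite positive value of the topological entropy, the set of measures of maximal entropy of such a homeomorphism can be empty or any metrizable Choquet simplex. Existence fails even for cw$_F$-hyperbolic homeomorphisms. When the measure is unique, periodic points can still grow arbitrarily fast and equidistribute to a measure of zero entropy. This gives a negative answer to every part of a question of Carvalho, Oprocha and Rego.
\end{abstract}

\maketitle

\section{Introduction}

A mixing Anosov diffeomorphism has exactly one measure of maximal entropy. This measure is Bernoulli and describes the distribution of the periodic points, whose number grows at the rate given by the entropy. Bowen \cite{Bo} showed that existence, uniqueness and the statements on periodic points follow from two topological hypotheses, expansiveness and periodic specification. Outside this setting there are diffeomorphisms with no measure of maximal entropy \cite{Mi,Bu}, and subshifts with weak forms of specification and several such measures \cite{Pa}. One would like to know how much of expansiveness can be given up if the geometry of a hyperbolic system is kept. A natural candidate, based on Kato's continuum-wise expansiveness \cite{Ka}, was proposed by Artigue, Carvalho, Cordeiro and Vieitez \cite{ACCV}.

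\begin{definition}[cw-hyperbolicity]
Let $f$ be a homeomorphism of a compact metric space $(X,d)$. Put
$$W^s_\eps(x)=\{y;\ d(f^k(x),f^k(y))\le\eps\text{ for all }k\ge0\},$$
and let $C^s_\eps(x)$ be the component of $x$ in this set. Define $W^u_\eps(x)$ and $C^u_\eps(x)$ using $f^{-1}$. We call $f$ \emph{cw-hyperbolic} if it has the following two properties.
\begin{enumerate}
\item \emph{Cw-expansiveness}: for some $c>0$, all the sets $W^s_c(x)\cap W^u_c(x)$ are totally disconnected.
\item \emph{Cw-local-product-structure}: given $\eps>0$, there is $\delta>0$ such that $C^s_\eps(x)$ meets $C^u_\eps(y)$ if $d(x,y)<\delta$.
\end{enumerate}
It is \emph{cw$_F$-hyperbolic} (\emph{cw$_N$-hyperbolic}) if, in addition, for some $c>0$ every set $C^s_c(x)\cap C^u_c(x)$ is finite (has at most $N$ points).
\end{definition}

The second property forces $X$ to be locally connected. It thus excludes homeomorphisms of the Cantor set, for which the first property is vacuous. Much of the topological theory of hyperbolic systems survives: cw-hyperbolic homeomorphisms have shadowing and a spectral decomposition, and the mixing ones have specification \cite{ACCV}. Their periodic points were studied in \cite{CR,COR} under the hypothesis of jointly continuous stable/unstable holonomies.

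The known results on measures also agree with the hyperbolic picture. Carvalho, Oprocha and Rego \cite{COR} proved that Walters' pseudo-Anosov map of the sphere has a unique measure of maximal entropy, which is the limit of the measures
\begin{equation}\label{eq:per}
\mu_k=\frac1{\Per_k(f)}\sum_{f^k(x)=x}\delta_x,\qquad \Per_k(f)=\#\{x;\ f^k(x)=x\}.
\end{equation}
Arruda, Carvalho, Oprocha and Sarmiento \cite{ACOS} then showed that every cw$_F$-hyperbolic surface homeomorphism is conjugate to a hyperbolic affine map of the torus or to a two-to-one quotient of one. Hence it too has a unique measure of maximal entropy. See \cite{CGLT} for related work on cw-expansive factors of smooth surface diffeomorphisms. The general problem is Question~3 of \cite{COR}. It asks whether a cw-hyperbolic homeomorphism has a measure of maximal entropy, whether this measure is unique, whether it is the limit of \eqref{eq:per}, and whether Bowen's formula $h(f)=\lim\frac1k\log\Per_k(f)$ holds.

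We show that all four answers are negative, and that cw-hyperbolicity puts no restriction on the isomorphism type of a measure of maximal entropy other than positivity of its entropy. All our examples are topologically mixing, have finite entropy and jointly continuous holonomies, and act on two-dimensional Peano continua. In this class we prove the following.
\begin{itemize}
\item Every ergodic automorphism of finite positive entropy occurs as a unique measure of maximal entropy (Theorem \ref{thm:ergodic}).
\item For every $H>0$, the empty set and all metrizable Choquet simplices occur as sets of measures of maximal entropy with $h(f)=H$ (Theorem \ref{thm:simplex}).
\item In both statements $\Per_k(f)$ can be made finite and eventually larger than any given sequence, with the measures \eqref{eq:per} converging to the measure on a single periodic orbit (Theorem \ref{thm:main}).
\item There is a cw$_F$-hyperbolic example with no measure of maximal entropy (Theorem \ref{thm:none}).
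\end{itemize}
The same construction gives negative answers to Questions 1 and 2 of \cite{COR}. Our phase spaces are not manifolds, and we do not settle the problem on manifolds.

Section 2 contains the construction. We double an invariant family of rectangles of a toral automorphism and glue the two copies of each rectangle along the boundary, in the spirit of Laakso's spaces \cite{La}. Each doubled rectangle acts on the entropy as a potential. To reach small entropies we create an invariant cohomology class and pass to another cross-section of the suspension, an idea from the theory of fibered manifolds \cite{Fr,Mc}. In Section 3 the rectangles imitate a potential of Hofbauer \cite{Ho}. In Section 4 they imitate a potential whose equilibrium states live on a prescribed subshift. Continuous potentials with prescribed equilibrium states are well known \cite{Je,CKQ}; what is needed here is to turn them into entropy without losing cw-hyperbolicity. Section 5 discusses holonomies and the remaining problems.

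\section{Doubling rectangles of an Anosov diffeomorphism}

Let $A$ be the automorphism of $\T^2$ given by $\left(\begin{smallmatrix}2&1\\1&1\end{smallmatrix}\right)$, and let $\lambda>1$ be its larger eigenvalue. A \emph{rectangle} is the injective image in $\T^2$ of an open parallelogram with sides in the stable and unstable directions. Segments are always compact. By lifting to $\R^2$, we see that a rectangle containing a stable and an unstable segment that intersect also contains the parallelogram they span.

Fix a closed round disc $F\subset\T^2$ with a neighborhood $F'$ such that $F'\cap A(F')=\emptyset$. In particular $0\notin F'$. Fix a continuous $\beta\colon\T^2\to[0,1]$ that vanishes outside $F'$ and satisfies $\beta^{-1}(1)=F$. Every sufficiently long stable or unstable segment meets $F$.

We treat two cases together. In the \emph{full case}, $\Omega=\{0,1\}^\Z$ and $n\ge1$ is an arbitrary integer. In the \emph{flat case}, $\Omega=\{0^\infty\}$ and $n=1$. With $\sigma$ denoting the shift, put
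$$\Sigma=\T^2\times\Omega,\qquad T=A\times\sigma,\qquad r(x,\omega)=n+\omega_0,\qquad o=(0,0^\infty).$$

\begin{definition}[Boxes]
A \emph{box} is a nonempty set $R\times C\subset\Sigma$, where $R$ is a rectangle and either $C=\Omega$, or $C$ is a cylinder prescribing the $\omega_k$ with $k_1\le k<k_2$ and
\begin{equation}\label{eq:window}
A^k(R)\cap F=\emptyset\quad\text{for }k_1\le k\le k_2.
\end{equation}
\end{definition}

The maps $T^{\pm1}$ send boxes to boxes, and every point of $\{0\}\times\Omega$ has a basis of neighborhoods consisting of boxes.

\begin{definition}[System of boxes]
A \emph{system of boxes} is a countable family of boxes $B_j=R_j\times C_j$, $j\in\Gamma$, with repetitions allowed, together with a partial order on the set of \emph{labels} $\cL=\Gamma\times\Z$. For $\ell=(j,i)$ write $B_\ell=R_\ell\times C_\ell=T^{-i}(B_j)$. We require that:
\begin{enumerate}
\item for each $\eps>0$, only finitely many $j$ satisfy $\operatorname{area}(R_j)\ge\eps$;
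\item the order is invariant under translations of $\Z$, and only finitely many labels lie below any given one;
\item $\ell'\le\ell$ implies $B_\ell\subset B_{\ell'}$.
\end{enumerate}
A label $\ell$ is \emph{active} at $\xi\in\Sigma$ if $\xi\in B_\ell$.
\end{definition}

Fix a system of boxes. Let $\cS\subset\{0,1\}^{\cL}$ be the compact space of lower sets, that is, of sets $S\subset\cL$ such that $\ell'\le\ell\in S$ implies $\ell'\in S$. It carries the shift $\sigma(S)=\{(j,i);\ (j,i+1)\in S\}$. Let $\Theta\subset\Z^\Z$ be the space of sequences $\theta$ whose increments $\omega_k=\theta_{k+1}-\theta_k$ form an element of $\Omega$. The increments of $\theta'$, $\theta''$, $\theta^m$ will be denoted by $\omega'$, $\omega''$, $\omega^m$. Define a continuous map
$$\Phi\colon\T^2\times\Theta\times\cS\to\T^2\times\R^\Z\times\R^{\cL},\qquad \Phi(x,\theta,S)=(x,(\bar\theta_k),(t_\ell)),$$
by
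\begin{align*}
\bar\theta_k&=\bigl(1-\beta(A^kx)\bigr)\theta_k+\beta(A^kx)\,\frac{\theta_{k-1}+\theta_{k+1}}2,\\
t_\ell&=\mathbf 1_S(\ell)\,\mathbf 1_{C_\ell}(\omega)\,\dist(x,\T^2\setminus R_\ell).
\end{align*}
The number $\beta(A^kx)$ is never positive for two consecutive values of $k$. It follows that $\Phi(x,\theta,S)=\Phi(x,\theta',S')$ if, and only if,
\begin{equation}\label{eq:fiber}
\begin{gathered}
\theta_k=\theta'_k\text{ whenever }A^kx\notin F,\text{ and}\\
S\text{ and }S'\text{ contain the same active labels.}
\end{gathered}
\end{equation}
By \eqref{eq:window}, the first line implies that the same labels are active at $(x,\omega)$ and at $(x,\omega')$, so the second line is unambiguous.

Let $Y$ be the image of $\Phi$ and let $\pi\colon Y\to\T^2$ be the first coordinate. Each coordinate takes countably many values on a fiber of $\pi$, so these fibers are totally disconnected. Since $|\bar\theta_0-\theta_0|\le\frac12$, the sets $Y_c=\{|\bar\theta_0|\le c\}\subset Y$ are compact and $\Phi$ is a proper map onto $Y$. Hence
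$$D(x,\theta,S)=(x,(\theta_k-1)_k,S),\qquad G(x,\theta,S)=(Ax,(\theta_{k+1}+n)_k,\sigma S)$$
induce commuting homeomorphisms of $Y$, denoted by the same letters. The increments of $\bar\theta$ lie in $[0,1]$, so $G$ raises $\bar\theta_0$ by an amount in $[n,n+1]$. Therefore $X=Y/\langle G\rangle$ is compact and metrizable, and the projection $q\colon Y\to X$ is a covering map. The homeomorphism \emph{associated} with the system of boxes is the map $f\colon X\to X$ induced by $D$.

In the flat case $X$ can be identified with $\Phi(\T^2\times\{0\}\times\cS)$, and $f$ is induced by $A\times\sigma$. If the order is also trivial, then $X$ is simply the torus with all the rectangles $R_\ell$ doubled.

\begin{theorem}\label{thm:cw}
The homeomorphism associated with any system of boxes is cw-hyperbolic and topologically mixing, and $X$ is a two-dimensional Peano continuum.
\end{theorem}

The idea is that a label can be changed by walking out of its rectangle, and that $\theta_k$ can be changed by walking into $A^{-k}(F)$. Along a short stable segment we can do this for all the data in the remote past, and along a short unstable segment for all the data in the remote future. We first compare continua in $X$ with segments in $\T^2$.

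\begin{lemma}\label{lem:small}
Let $y\in Y_{n+1}$, and let $I$ be the stable segment of radius $\eta$ centered at $\pi(y)$. The following statements and their unstable versions hold with constants independent of $y$.
\begin{enumerate}
\item Given $\eps>0$, if $\eta$ is small enough, then $q(C)\subset C^s_\eps(q(y))$ for every continuum $C$ with $y\in C\subset\pi^{-1}(I)$.
\item Given $\eta>0$, if $c$ is small enough, then $C^s_c(q(y))$ lifts to a continuum through $y$ contained in $\pi^{-1}(I)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $C_m$ be continua meeting $Y_{n+1}$ with $\diam\pi(C_m)\to0$. If infinitely many of them left $Y_{n+2}$, they would contain subcontinua of $Y_{n+2}$ on which $\bar\theta_0$ varies by at least $1$. A Hausdorff limit of these would be a nontrivial continuum in a fiber of $\pi$, which is impossible. So eventually $C_m\subset Y_{n+2}$, all Hausdorff limits of $(C_m)$ are points, and $\diam q(C_m)\to0$. Thus we can choose $\eta$ such that $\diam q(C)\le\eps$ for all continua $C$ that meet $Y_{n+1}$ and satisfy $\diam\pi(C)\le2\eta$.

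Let $C$ be as in (1). For each $i\ge0$ there is $k\ge0$ with $G^kD^i(y)\in Y_{n+1}$. The continuum $G^kD^i(C)$ projects to $f^i(q(C))$ in $X$ and into $A^k(I)$ in $\T^2$. Hence $\diam f^i(q(C))\le\eps$, which proves (1).

In (2) we may assume that $\eta$ is small. Since $q$ is a covering map and $Y_{n+1}$ is compact, for small $c$ every continuum of diameter at most $2c$ is evenly covered, and those of its lifts that meet $Y_{n+1}$ have $\pi$-images of diameter at most $\eta$. Let $C$ be the lift of $C^s_c(q(y))$ through $y$. For each $k\ge0$ there is $i\ge0$ with $G^kD^i(y)\in Y_{n+1}$, so $\diam A^k(\pi(C))\le\eta$. This gives $\pi(C)\subset I$. The unstable versions follow by reversing time.
\end{proof}

Two points of $Y$ are \emph{joined over} a segment $I$ if they belong to a continuum contained in $\pi^{-1}(I)$. Put
$$N(I)=\{k\in\Z;\ A^k(I)\cap F\ne\emptyset\},\qquad S(I,\theta)=\{\ell\in S;\ I\times\{\omega\}\subset B_\ell\}.$$
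The set $S(I,\theta)$ is again a lower set. By \eqref{eq:window}, it does not change if $\theta$ is modified only on $N(I)$.

\begin{lemma}\label{lem:join}
Let $I$ be a stable segment, let $x,x'\in I$, and let $M\in\Z$ be such that $N(I)$ contains all $k<M$. Suppose that the integers $k\ge M$ with $\theta_k\ne\theta'_k$ form a finite subset of $N(I)\setminus\{M\}$ with no two consecutive elements, and that $S(I,\theta)=S'(I,\theta')$. Then $\Phi(x,\theta,S)$ and $\Phi(x',\theta',S')$ are joined over $I$. The same holds for unstable segments, with the inequalities reversed.
\end{lemma}

\begin{proof}
Put $S_0=S(I,\theta)$, and let $\gamma\colon[0,1]\to I$ be a surjective path starting at $x$. The map
$$t\mapsto\Phi\bigl(\gamma(t),\theta,S(\gamma[0,t],\theta)\bigr)$$
is continuous, because a label $\ell$ is discarded only at the first time $\gamma$ leaves $R_\ell$, when the coordinate $t_\ell$ has reached $0$. This path joins $\Phi(x,\theta,S)$ to the arc $P(\theta)=\Phi(I\times\{\theta\}\times\{S_0\})$. Likewise, $\Phi(x',\theta',S')$ is joined to $P(\theta')$.

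By \eqref{eq:fiber}, two arcs of this form intersect when their sequences differ at a single element of $N(I)$. We can remove the differences between $\theta$ and $\theta'$ in $[M,\infty)$ one at a time without leaving $\Theta$, since no two are adjacent. So we may assume that $\theta'$ belongs to the compact set $\Theta_0$ of elements of $\Theta$ equal to $\theta$ on $[M,\infty)$.

In the flat case $\Theta_0=\{\theta\}$. In the full case, take the element of $\Theta_0$ whose increments $\omega_k$, $k<M$, are alternately $0$ and $1$. Interchanging $\omega_{k-1}$ and $\omega_k$, for $k<M$, changes only the $k$-th term of the sequence. These moves generate all finite permutations of the increments with index less than $M$, and hence a dense subset of $\Theta_0$. The corresponding arcs have connected union. Its closure $\Phi(I\times\Theta_0\times\{S_0\})$ is a continuum containing $P(\theta)$ and $P(\theta')$.
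\end{proof}

For an invariant subset $K$ of $\Sigma$ or of $\Sigma\times\cS$, let $K^r=\{(\xi,i);\ \xi\in K,\ 0\le i<r(\xi)\}$ be the discrete tower over $K$ with roof $r$. Each $G$-orbit in $\T^2\times\Theta\times\cS$ has exactly one element with $0\le-\theta_0<n+\omega_0$, and $D$ raises $-\theta_0$ by one. So $\Phi$ induces a continuous factor map
$$\Pi\colon(\Sigma\times\cS)^r\to X$$
from the tower over $T\times\sigma$ to $f$.

\begin{proof}[Proof of Theorem \ref{thm:cw}]
\emph{Cw-expansiveness.} A continuum $C\subset W^s_c(z)\cap W^u_c(z)$ lies in $C^s_{2c}(z')\cap C^u_{2c}(z')$ for each $z'\in C$. For small $c$, Lemma \ref{lem:small}(2) shows that a lift of $C$ lies in a fiber of $\pi$. Hence $C$ is a point.

\emph{Cw-local-product-structure.} Fix $\eps>0$ and take a small $\eta$ as in Lemma \ref{lem:small}(1). If the property fails for $\eps$, then by compactness there are sequences
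$$y_m=\Phi(x_m,\theta^m,S_m),\qquad y'_m=\Phi(x'_m,\theta'^{\,m},S'_m)$$
in $Y_{n+1}$ with a common limit and with $C^s_\eps(q(y_m))\cap C^u_\eps(q(y'_m))=\emptyset$. We may assume that the triples converge. Their limits $(x,\theta,S)$ and $(x,\theta',S')$ satisfy \eqref{eq:fiber}.

Let $I_m$ be the stable segment of radius $\eta$ centered at $x_m$, and $J_m$ the unstable one centered at $x'_m$. Choose $M_-<0<M_+$, independent of $m$, such that $A^{M_\pm}x\notin F$, the set $N(I_m)$ contains all $k<M_-$, and $N(J_m)$ contains all $k>M_+$. From now on $m$ is large. Then $I_m$ and $J_m$ meet at a point $z_m$, and $\theta^m=\theta$ and $\theta'^{\,m}=\theta'$ on $[M_-,M_+]$.

Let $E$ be the set of $k\in[M_-,M_+]$ with $\theta_k\ne\theta'_k$. For $k\in E$ we have $A^kx\in F$, so $E$ contains neither $M_\pm$ nor two consecutive integers. As $F$ is a round disc, at least one of the two eigenlines through $A^kx$ meets the interior of $F$ arbitrarily near $A^kx$. Consequently $E\subset N(I_m)\cup N(J_m)$. Define $\theta''\in\Theta$ and $S''\in\cS$ by
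\begin{gather*}
\theta''_k=\begin{cases}\theta'^{\,m}_k&\text{if }k\le M_-\text{ or }k\in E\cap N(I_m),\\ \theta^m_k&\text{otherwise,}\end{cases}\\
S''=S_m(I_m,\theta^m)\cup S'_m(J_m,\theta'^{\,m}).
\end{gather*}
The pair $\theta^m,\theta''$ satisfies the hypothesis of Lemma \ref{lem:join} for $I_m$ and $M_-$. The pair $\theta'^{\,m},\theta''$ satisfies it for $J_m$ and $M_+$.

We claim that $S''(I_m,\theta'')=S_m(I_m,\theta^m)$. Since $\theta''=\theta^m$ outside $N(I_m)$, it is enough to show that every $\ell\in S'_m(J_m,\theta'^{\,m})$ with $I_m\times\{\omega^m\}\subset B_\ell$ belongs to $S_m$. For such a label, $R_\ell$ contains the square of side $2\eta$ spanned by $I_m$ and $J_m$, and this square contains $x$. Only finitely many labels $(j,i)$ have rectangles with both sides at least $2\eta$: the area restricts $j$, and then hyperbolicity restricts $i$. For large $m$ we may therefore pass to the limit in the conditions on $\ell$. We get that $\ell\in S'$ and that $\ell$ is active at $(x,\omega)$. By \eqref{eq:fiber}, $\ell\in S$, and so $\ell\in S_m$. This proves the claim.

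In the same way $S''(J_m,\theta'')=S'_m(J_m,\theta'^{\,m})$. By Lemma \ref{lem:join}, the point $\Phi(z_m,\theta'',S'')$ is joined to $y_m$ over $I_m$ and to $y'_m$ over $J_m$. By Lemma \ref{lem:small}(1), its image in $X$ lies in $C^s_\eps(q(y_m))\cap C^u_\eps(q(y'_m))$, a contradiction.

\emph{Mixing.} Finite lower sets are dense in $\cS$ and are closed under unions, so the shift on $\cS$ is mixing. This settles the flat case. In the full case, consider two nonempty open sets of the tower $(\Sigma\times\cS)^r$. For every large $k$, there are orbits going from the first set to the second in $k$ steps of the base, with all but a bounded number of the symbols $\omega_0,\dots,\omega_{k-1}$ chosen freely. So the transition times include all integers in $[nk+c,(n+1)k-c]$, for a constant $c$. These intervals cover all large integers. Thus the tower and its factor $f$ are mixing.

\emph{The space.} The cw-local-product-structure makes $X$ locally connected. So $X$ has finitely many components, and by mixing it is connected. It is locally homeomorphic to $Y$. The space $Y$ contains a copy of $\T^2$, and $\dim Y\le2$ by Hurewicz's theorem applied to the light maps $\pi|_{Y_c}$.
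\end{proof}

Next we check the hypothesis on holonomies used in \cite{CR,COR}. We state it with diameters, which is equivalent to the original formulation because the cw-metric used there is compatible with the diameter. Let $2\eps$ be a cw-expansive constant, and let $2\delta<\eps$ be a constant of the cw-local-product-structure for $\eps$.

\begin{definition}[Jointly continuous holonomies]
The stable/unstable holonomies are \emph{jointly continuous} if for each $\eta>0$ there is $\gamma>0$ with the following property. Let $d(x,y)<\delta$, $p\in C^s_\delta(x)$ and $p^*\in C^u_\eps(p)\cap C^s_\eps(y)$. Suppose that $p$ is connected to a point $p'$ inside $C^s_\eps(x)$, and to $p^*$ inside $C^u_\eps(p)$, by continua of diameter at most $\gamma$. Then there are intersecting continua $C^*\subset C^s_\eps(y)$ through $p^*$ and $C^{**}\subset C^u_\eps(p')$ through $p'$, both of diameter at most $\eta$.
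\end{definition}

\begin{proposition}\label{prop:hol}
If $\delta$ is chosen small enough, then $f$ has jointly continuous holonomies.
\end{proposition}

\begin{proof}
There is $k_0$ such that $\diam f^k(C^s_\eps(y))\le\eps/2$ for all $y$ and all $k\ge k_0$. Otherwise, a Hausdorff limit would be a nontrivial continuum whose iterates all have diameter at most $2\eps$. Choose $\delta$ such that points at distance at most $3\delta$ stay $\eps/2$-close at the times $0,\dots,k_0$. If $\gamma\le\delta$, then $d(p^*,y)\le3\delta$, and hence $p^*\in W^s_{\eps/2}(y)$. Put $\eta'=\frac12\min\{\eta,\eps\}$, $C^*=C^s_{\eta'}(p^*)$ and $C^{**}=C^u_{\eta'}(p')$. The continuum $C^*$ lies in $W^s_\eps(y)$ and meets $C^s_\eps(y)$, so it lies in $C^s_\eps(y)$. Since $d(p^*,p')\le2\gamma$, it meets $C^{**}$ when $\gamma$ is small.
\end{proof}

This argument applies to any cw-hyperbolic homeomorphism; a stronger property of the flat examples is given in Section 5. None of the consequences of joint continuity stated in \cite{CR,COR} is used below.

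We now turn to entropy, and write $\cM(K)$ for the set of invariant Borel probability measures on an invariant set $K$. Let $W\subset\Sigma\times\cS$ be the invariant Borel set of triples $(x,\omega,S)$ such that all labels in $S$ are active, and $(\omega_{k-1},\omega_k)\ne(1,0)$ whenever $A^kx\in F$. By \eqref{eq:fiber}, each fiber of $\Phi$ has exactly one element satisfying these conditions. Thus
\begin{equation}\label{eq:borel}
\Pi\colon W^r\to X\quad\text{is a bijection, and hence a Borel conjugacy.}
\end{equation}
The measures $\mu\in\cM(X)$ therefore correspond bijectively to the measures $m\in\cM(W)$. If $m$ projects to $\nu\in\cM(\Sigma)$, we say that $\mu$ \emph{lies over} $\nu$. Abramov's formula gives $h_\mu\int r\,d\nu=h_m$.

Our systems of boxes will be disjoint unions of two kinds of pieces, with no order relations between different pieces.

\begin{definition}[Free boxes and ladders]
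A \emph{free box} is a single box whose labels are pairwise incomparable. Let $p\in\{0\}\times\Omega$ have $T$-period $\tau$. A \emph{ladder} at $p$ of length $L\in\N\cup\{\infty\}$ is a sequence of $L$ boxes $B^1,B^2,\dots$ containing $p$, with
$$B^{l+1}\subset B^l\cap T^\tau(B^l)\cap T^{-\tau}(B^l),$$
and with the order generated by $(l,i')\le(l+1,i)$ for $i'\in\{i-\tau,i,i+\tau\}$. We call $B^1$ its \emph{base}.
\end{definition}

On a ladder, a lower set is described by the numbers $v_i=\#\{l;\ (l,i)\in S\}\le L$, subject only to $v_{i\pm\tau}\ge v_i-1$. For $\nu\in\cM(\Sigma)$ put
$$g(\nu)=\log2\sum_{B_j\text{ free}}\nu(B_j).$$
Let $\mu(\nu)$ be the measure over $\nu$ for which $S$ contains no label of a ladder, and contains each active label of a free box independently with probability $\frac12$.

\begin{proposition}\label{prop:entropy}
Suppose that the bases of the ladders are pairwise disjoint subsets of a Borel set $V$. If $\mu$ lies over $\nu$, then
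$$h_\mu\int r\,d\nu\le h_\nu+g(\nu)+\nu(V)\log3,\qquad h_{\mu(\nu)}\int r\,d\nu=h_\nu+g(\nu).$$
If $\nu(V)=0$ and $g(\nu)<\infty$, then every other measure over $\nu$ has smaller entropy than $\mu(\nu)$.
\end{proposition}

\begin{proof}
Let $(\xi,S)$ have law $m$. For a finite set $\Gamma'\subset\Gamma$ put $\zeta_i=\{j\in\Gamma';\ (j,i)\in S\}$. By the Abramov--Rokhlin formula, $h_m-h_\nu$ is the supremum over $\Gamma'$ of the relative entropies
$$H_m(\zeta_0\mid\xi,\zeta_{-1},\zeta_{-2},\dots),$$
and these are subadditive in $\Gamma'$. A free box $B_j$ contributes at most $\nu(B_j)\log2$. The first $l$ boxes of a ladder contribute at most $\nu(B^1)\log3$. Indeed, $\min\{v_0,l\}$ vanishes when $\xi\notin B^1$, and takes at most three values once $\min\{v_{-\tau},l\}$ is known. This proves the inequality. For $\mu(\nu)$ the bounds for the free boxes are attained simultaneously and the ladders contribute nothing.

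Finally, suppose that $\nu(V)=0$ and $h_m=h_\nu+g(\nu)<\infty$. By subadditivity, every finite set $\Gamma'$ of free boxes must attain its bound $\log2\sum_{j\in\Gamma'}\nu(B_j)$. So, given $\xi$ and $\zeta_{-1},\zeta_{-2},\dots$, the set $\zeta_0$ is uniformly distributed among the subsets of $\{j\in\Gamma';\ \xi\in B_j\}$. This means that $\mu=\mu(\nu)$.
\end{proof}

\section{A cw$_F$-hyperbolic homeomorphism without measures of maximal entropy}

In this section we double rectangles that record long visits to the fixed point of $A$. The longer the visit, the more entropy it produces per unit of time, but nothing is doubled over the fixed point itself.

\begin{theorem}\label{thm:none}
There is a topologically mixing cw$_F$-hyperbolic homeomorphism of a two-dimensional Peano continuum that has jointly continuous holonomies, finite topological entropy, and no measure of maximal entropy. It is not cw$_N$-hyperbolic for any $N$.
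\end{theorem}

\begin{proof}
We work in the flat case. Near $0$ use coordinates $(u,s)$ in which $A(u,s)=(\lambda u,\lambda^{-1}s)$. Choose small $\alpha,\alpha'>0$ such that $(\alpha,0)$ and $(0,\alpha')$ are homoclinic to $0$, and put
$$P=(0,\alpha)\times(0,\alpha'),\qquad R_k=(\alpha\lambda^{-k},\alpha\lambda^{1-k})\times(\alpha'\lambda^{-1},\alpha'),\quad k\ge1.$$
The rectangles $A^i(R_k)$, $0\le i<k$, are pairwise disjoint. They cover $P$ except for a subset of $(W^s(0)\cup W^u(0))\setminus\{0\}$, which is null for every invariant measure $\nu$. Hence $\nu(P)=\sum_kk\,\nu(R_k)$.

Partition $\T^2\setminus P$ into Borel sets $P_1,\dots,P_{N_0}$ so small that, together with $P$, they form a generator for $A$. Fix $H>\max\{\log(2N_0),\log4\}$, and let $m_k$ be the largest integer satisfying
\begin{equation}\label{eq:mk}
m_k\log2+\log(4k^2)<Hk.
\end{equation}
Then $m_k\ge0$ and $k^{-1}m_k\log2\to H$. Our system consists of $m_k$ free copies of $R_k\times\Omega$ for each $k$. Theorem \ref{thm:cw} and Proposition \ref{prop:hol} apply to it.

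\emph{Entropy.} Let $\mu$ be ergodic and lie over $\nu$. Consider the first return map of $A$ to the union of the sets $P_i$ and $R_k$. Almost everywhere, the return time is $1$ on $P_i$ and $k$ on $R_k$, and these sets form a generator for the return map. Give the weight $1/(2N_0)$ to each $P_i$ and the weight $1/(4k^2)$ to $R_k$. The weights have sum less than one, so Abramov's formula and Jensen's inequality give
$$h_\nu\le(1-\nu(P))\log(2N_0)+\sum_k\nu(R_k)\log(4k^2).$$
By Proposition \ref{prop:entropy} and \eqref{eq:mk},
$$h_\mu<H(1-\nu(P))+H\sum_kk\,\nu(R_k)=H.$$
By ergodic decomposition, $h_\mu<H$ for all invariant measures $\mu$.

On the other hand, fix a small $\eps>0$. By periodic specification for $A$, there is $L$ such that the first $k$ points of the orbit of $(\alpha\lambda^{1/2-k},\alpha'\lambda^{-1/2})$ are $\eps$-shadowed by a point $z_k=A^{k+L}(z_k)$. Looking at the coordinate $s$ at time $0$ and the coordinate $u$ at time $k-1$, we see that $z_k\in R_k$. If $\nu_k$ is the measure on the orbit of $z_k$, then
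$$h_{\mu(\nu_k)}\ge\frac{m_k\log2}{k+L}\longrightarrow H.$$
By the variational principle $h(f)=H$, and this value is not attained.

\emph{Finite intersections.} Let $y\in X$ and $x=\pi(y)$. Let $I$ and $J$ be the stable and unstable segments of a fixed small radius centered at $x$. By Lemma \ref{lem:small}(2) there is $c>0$, independent of $y$, such that $C^s_c(y)$ lies over $I$ and $C^u_c(y)$ lies over $J$. If $I\subset R_\ell$, then $t_\ell/\dist(\pi(\cdot),\T^2\setminus R_\ell)$ is a continuous function from $C^s_c(y)$ to $\{0,1\}$, and so it is constant. The same applies to $J$. Thus the points of $C^s_c(y)\cap C^u_c(y)$ lie over $x$, and they can differ only at labels whose rectangle $A^{-i}(R_k)$ contains $x$ but contains neither $I$ nor $J$. It suffices to show that finitely many pairs $(k,i)$ have this property.

At most one such pair has $-k<i\le0$, by disjointness. For $i>0$ we have $A^ix\in R_k$, which determines $k$, and $I$ meets an unstable side of $A^{-i}(R_k)$. The unstable sides of all the $R_k$ lie in two compact segments of $W^u(0)$, whose images under $A^{-i}$ shrink to $0$. If there were infinitely many such $i$, we would get $0\in I$ and $A^ix\to0$. This is impossible because $\bigcup_kR_k$ is at positive distance from $0$.

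For $i\le-k$, put $i'=i+k-1<0$. Then $A^{i'}x\in A^{k-1}(R_k)$. The rectangles $A^{k-1}(R_k)$ are disjoint, their union is at positive distance from $0$, and their stable sides lie in two compact segments of $W^s(0)$. The same argument with $J$ shows that only finitely many $i'$ occur. So $f$ is cw$_F$-hyperbolic.

\emph{Unbounded intersections.} Both sides of $A^{\lfloor k/2\rfloor}(R_k)$ tend to zero. Over a point of this rectangle, consider the $2^{m_k}$ points for which $S$ is a subset of its $m_k$ labels. Given $c>0$, Lemmas \ref{lem:small}(1) and \ref{lem:join} show that for large $k$ they all lie in one set $C^s_c(y)\cap C^u_c(y)$.
\end{proof}

\section{Realization of measures of maximal entropy}

Both realization theorems announced in the introduction will follow from the next result, which also controls the periodic points.

\begin{theorem}\label{thm:main}
For each $H>0$ there is $\kappa\in(0,H)$ with the following property. Let $Z$ be either empty or a subshift without periodic points, with topological entropy less than $\kappa$ and with $\rho\mapsto h_\rho$ continuous on $\cM(Z)$. Let $(a_k)$ be a sequence of positive integers. Then there is a topologically mixing cw-hyperbolic homeomorphism $f$ of a two-dimensional Peano continuum, with jointly continuous holonomies, such that:
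\begin{enumerate}
\item $h(f)=H$;
\item there is an affine homeomorphism $\rho\mapsto\mu^\rho$ from $\cM(Z)$ onto the set of measures of maximal entropy of $f$;
\item if $\rho$ is ergodic, then $(f,\mu^\rho)$ is isomorphic to the product of $(Z,\rho)$ and a Bernoulli shift of entropy $H-h_\rho$;
\item $a_k\le\Per_k(f)<\infty$ for all large $k$, and the measures \eqref{eq:per} converge to the invariant measure on a single periodic orbit.
\end{enumerate}
\end{theorem}

We work in the full case, with a metric of diameter at most one on $\Sigma$. The proof uses three classical results.

\begin{itemize}
\item \emph{Edwards' separation theorem} \cite{Ed,Al}. Let $w_1\le w_2$ be real functions on a Choquet simplex, with $w_1$ convex and upper semicontinuous and $w_2$ concave and lower semicontinuous. Then there is a continuous affine function between them.
\item \emph{Krieger's marker lemma and embedding theorem} \cite{Kr2}. A subshift without periodic points has, for each $N$, a clopen set that meets every orbit and has return times between $N$ and $2N$. It embeds in every mixing subshift of finite type of larger entropy.
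\item \emph{Thouvenot's relative isomorphism theory} \cite{Th}. Call an ergodic extension relatively Bernoulli if it is isomorphic over its base to the product of the base and a Bernoulli shift. Over an ergodic base of finite entropy, an extension generated by a finite-valued, relatively very weak Bernoulli process is relatively Bernoulli. So is an extension generated by an increasing sequence of relatively Bernoulli extensions. Processes whose coordinates are conditionally independent given the base are relatively very weak Bernoulli.
\end{itemize}

The following lemma replaces a positive affine function by boxes. The error is small on a given subshift and has the same sign for all measures.

\begin{lemma}\label{lem:step}
Let $b\colon\cM(\Sigma)\to(0,\infty)$ be continuous and affine, let $K\subset\{0\}\times\Omega$ be a nonempty compact invariant set without periodic points, and let $\eps>0$. There are finitely many boxes $B_j$, with rectangles of area less than $\eps$, and a continuous function $\chi$ on $\Sigma$ such that:
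\begin{enumerate}
\item $\chi\ge\log2\sum_j\mathbf1_{B_j}$, with equality on $K$, and $\chi(o)=0$;
\item $b(\nu)-\int\chi\,d\nu$ is positive on $\cM(\Sigma)$ and less than $3\eps$ on $\cM(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The functions $\nu\mapsto\int\psi\,d\nu$, with $\psi$ continuous, are uniformly dense among the continuous affine functions on $\cM(\Sigma)$. So we can choose $\psi$ with
$$\max\{0,b(\nu)-\eps\}<\int\psi\,d\nu<b(\nu)\quad\text{for all }\nu\in\cM(\Sigma).$$
Replacing $\psi$ by a long Birkhoff average, we may assume that $\psi>0$.

The marker lemma gives finitely many clopen sets $E_t\subset K$ and integers $N_t\ge1/\eps$ such that the sets $T^i(E_t)$, $0\le i<N_t$, partition $K$. After subdividing the $E_t$, we may assume that $\psi_t=\sum_{0\le i<N_t}\psi\circ T^i$ oscillates by less than $1$ on $E_t$. Choose open sets $U_t\subset\Sigma\setminus\{o\}$ with $U_t\cap K=E_t$, so small that the oscillation of $\psi_t$ on $U_t$ is less than $1$ and all the sets $T^i(U_t)$, $0\le i<N_t$, are disjoint.

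Cover $E_t$ by finitely many disjoint boxes with closures in $U_t$ and rectangles of area less than $\eps$. For this, take the central cylinders of a fixed great length that meet $E_t$, and multiply them by a sufficiently small square around $0$. Let $\chi_t\colon\Sigma\to[0,1]$ be continuous, supported in $U_t$ and equal to $1$ on these boxes. Repeat each of them
$$m_t=\Bigl\lfloor\inf_{U_t}\psi_t/\log2\Bigr\rfloor$$
times, and put $\chi=\log2\sum_tm_t\chi_t$. Then (1) holds. For every invariant $\nu$,
$$\int\chi\,d\nu\le\sum_t\int_{U_t}\psi_t\,d\nu\le\int\psi\,d\nu<b(\nu).$$
For $\nu\in\cM(K)$,
$$\int(\psi-\chi)\,d\nu=\sum_t\int_{E_t}(\psi_t-m_t\log2)\,d\nu\le2\sum_t\nu(E_t)\le2\eps.$$
These two estimates give (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We embed $Z$ in the tower $\Sigma^r$ and bound the entropy of $T$ by a continuous affine function that is exact on the embedded copy. Free boxes then supply the missing entropy, all of it over $Z$ and strictly less elsewhere. Ladders placed away from $Z$ supply the periodic points.

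\emph{The embedding.} Choose $n$ with $nH>\log(6\lambda)+1$. The tower $(\{0\}\times\Omega)^r$ is a mixing subshift of finite type, since it is generated by two loops of lengths $n$ and $n+1$. Let $\kappa$ be its entropy, so that $0<\kappa\le(\log2)/n<H$. If $Z\ne\emptyset$, Krieger's theorem allows us to assume that $Z=K^r$, where $K\subset\{0\}\times\Omega$ is compact, invariant and without periodic points. If $Z=\emptyset$, put $K=\{o\}$. In both cases $\nu\mapsto h_\nu$ is continuous on $\cM(K)$, by Abramov's formula. For large $N$, the clopen set
$$V=\{(x,\omega)\in\Sigma;\ \omega_{-N}=\dots=\omega_{-1}=0,\ \omega_0=1\}$$
is disjoint from $K\cup\{o\}$.

\emph{The free boxes.} Since $T$ is expansive, the affine function $\nu\mapsto h_\nu$ is upper semicontinuous on the Choquet simplex $\cM(\Sigma)$. It is bounded by $\log(2\lambda)$. The function equal to $h_\nu$ on the closed face $\cM(K)$ and to $\log(2\lambda)$ elsewhere is concave and lower semicontinuous. Edwards' theorem gives a continuous affine function $e$ with
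$$h_\nu\le e(\nu)\le\log(2\lambda)\ \text{ on }\cM(\Sigma),\qquad e(\nu)=h_\nu\ \text{ on }\cM(K).$$
By the choice of $n$, the continuous affine function
$$b_0(\nu)=H\int r\,d\nu-e(\nu)-\nu(V)\log3-\int\dist(\cdot,K)\,d\nu$$
is positive. For $t=1,2,\dots$ apply Lemma \ref{lem:step} to $b_{t-1}$, to a set $K_t$ specified below, and to $\eps=1/t$. Call the resulting function $\chi^{(t)}$, and put $b_t(\nu)=b_{t-1}(\nu)-\int\chi^{(t)}d\nu$. All the boxes obtained in this way are declared free. None of them contains $o$, and since every $b_t$ is positive,
\begin{equation}\label{eq:gb}
g(\nu)\le b_0(\nu)\quad\text{for all }\nu\in\cM(\Sigma).
\end{equation}

If $Z\ne\emptyset$, take $K_t=K$ for all $t$. Then equality holds in \eqref{eq:gb} on $\cM(K)$.

If $Z=\emptyset$, note that $b_{t-1}(\delta_o)=b_0(\delta_o)=nH$. Take for $K_t$ a Sturmian subshift in which the symbol $1$ is so rare that its invariant measure $\nu_t$ satisfies $\int r\,d\nu_t<n+1/t$ and $b_{t-1}(\nu_t)>nH-1/t$. Then
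\begin{equation}\label{eq:approx}
g(\nu_t)\ge\int\chi^{(t)}d\nu_t>nH-4/t.
\end{equation}

\emph{The ladders.} For each large $k$ write $k=n\tau+j$ with $1\le j\le n$ and $\tau-j\ge N$. Let $p_k=(0,\omega)$, where $\omega$ has period $\tau$ and $\omega_0\cdots\omega_{\tau-1}=1^j0^{\tau-j}$. The orbit of $p_k$ in $\Sigma^r$ has least period $k$. The sets
$$V\cap\{\omega_0\cdots\omega_\tau=1^j0^{\tau-j}1\}$$
are pairwise disjoint neighborhoods of the points $p_k$. In the $k$-th one, place a ladder at $p_k$ whose base contains no point of $T$-period at most $k$ other than $p_k$, and whose $l$-th rectangle has area less than $2^{-k-l}$. Its length $L_k<\infty$ will be chosen in the last step and plays no role before then.

This is a system of boxes. Let $f$ be the associated homeomorphism. Its topological properties follow from Theorem \ref{thm:cw} and Proposition \ref{prop:hol}.

\emph{Proof of (1) and (2).} If $\mu$ lies over $\nu$, then Proposition \ref{prop:entropy} and \eqref{eq:gb} give
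$$h_\mu\int r\,d\nu\le H\int r\,d\nu-\int\dist(\cdot,K)\,d\nu.$$
So $h_\mu\le H$, and equality requires $\nu\in\cM(K)$.

If $Z=\emptyset$, then \eqref{eq:approx} gives $h_{\mu(\nu_t)}\to H$, so $h(f)=H$. No label is active at $o$, so the only measure over $\delta_o$ is periodic. Hence there is no measure of maximal entropy.

If $Z\ne\emptyset$, then each $\nu\in\cM(K)$ satisfies $\nu(V)=0$ and $h_\nu+g(\nu)=H\int r\,d\nu$. By Proposition \ref{prop:entropy}, $h(f)=H$ and the measures of maximal entropy are exactly the $\mu(\nu)$ with $\nu\in\cM(K)$. Put $\mu^\rho=\mu(\nu)$, where $\rho\in\cM(K^r)$ corresponds to $\nu$. As a space, $(\Sigma\times\cS)^r$ is $\Sigma^r\times\cS$, and $\mu^\rho=\Pi_*(\rho\times\mathbf p)$, where $\mathbf p$ is the fair coin measure on sets of labels of free boxes. Thus $\rho\mapsto\mu^\rho$ is affine and continuous. It is injective by \eqref{eq:borel}, and hence it is a homeomorphism onto its image.

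\emph{Proof of (3).} By \eqref{eq:borel}, $(f,\mu^\rho)$ is an extension of $(Z,\rho)$. For a finite set $\Gamma'$ of free boxes, consider the function on $W^r$ that equals $\{j\in\Gamma';\ (j,0)\in S\}$ on the bottom level and is empty on the other levels. Its iterates are conditionally independent given $Z$, so they generate a relatively Bernoulli extension. These extensions increase to the whole system as $\Gamma'$ grows. By Thouvenot's results, $(f,\mu^\rho)$ is the product of $(Z,\rho)$ and a Bernoulli shift, whose entropy must be $H-h_\rho$.

\emph{Proof of (4).} By \eqref{eq:borel}, we may count in $W^r$. A point fixed by the $k$-th iterate lies above a pair $(\xi,S)$ of period at most $k$ under $T\times\sigma$. There are finitely many possible $\xi$. For each of them, \eqref{eq:gb} applied to the measure on its orbit shows that only finitely many labels of free boxes are active during one period. If a label of the ladder at $p_{k'}$ is active at $\xi$ and $k'\ge k$, then $\xi$ belongs to the orbit of $p_{k'}$, and this forces $k'=k$.

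Consequently $\Per_k(f)$ is finite, and the number $N_k$ of fixed points of $f^k$ that are not above the orbit of $p_k$ depends only on the lengths $L_{k'}$ with $k'<k$. We can therefore choose inductively
$$L_k\ge\max\{a_k,kN_k\}.$$
Above $p_k$ there are at least $L_k$ fixed points of $f^k$: on its ladder, take $v_i$ to be a constant in $\{1,\dots,L_k\}$ for $i\in\tau\Z$ and zero for the other $i$. So $\Per_k(f)\ge a_k$, and a proportion at least $1-1/k$ of the fixed points of $f^k$ lies above the orbit of $p_k$.

The measures on the orbits of the $p_k$ converge to $\delta_o$. Hence every limit of the lifts of the measures \eqref{eq:per} to $W^r\subset(\Sigma\times\cS)^r$ is carried by $(\{o\}\times\cS)^r$. The continuous map $\Pi$ sends this set onto a single periodic orbit, which completes the proof.
\end{proof}

\begin{theorem}\label{thm:simplex}
Let $H>0$, and let $\Delta$ be the empty set or a compact metrizable Choquet simplex. There is a topologically mixing cw-hyperbolic homeomorphism of a two-dimensional Peano continuum with entropy $H$ whose set of measures of maximal entropy is affinely homeomorphic to $\Delta$.
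\end{theorem}

\begin{proof}
By a theorem of Downarowicz and Serafin \cite{DS}, every nonempty compact metrizable Choquet simplex is affinely homeomorphic to $\cM(Z)$ for an infinite minimal subshift $Z$ of zero entropy. Apply Theorem \ref{thm:main} to this $Z$, or to $Z=\emptyset$.
\end{proof}

\begin{theorem}\label{thm:ergodic}
Let $\mathbf U$ be an ergodic automorphism of a Lebesgue probability space with finite entropy. The following are equivalent:
\begin{enumerate}
\item $\mathbf U$ has positive entropy;
\item there is a topologically mixing cw-hyperbolic homeomorphism $f$ of a nontrivial continuum with a unique measure of maximal entropy $\mu$, such that $(f,\mu)$ is isomorphic to $\mathbf U$.
\end{enumerate}
\end{theorem}

\begin{proof}
Cw-expansive homeomorphisms of nontrivial continua have positive entropy \cite{Ka}, so (2) implies (1).

Conversely, let $H>0$ be the entropy of $\mathbf U$, and let $\kappa$ be given by Theorem \ref{thm:main}. By Austin's weak Pinsker theorem \cite{Au}, $\mathbf U$ is the product of an automorphism of entropy less than $\kappa/2$ and a Bernoulli shift. By Ornstein's isomorphism theorem \cite{Or}, we can move a Bernoulli factor of entropy $\kappa/2$ from the second factor to the first. Thus $\mathbf U\cong\mathbf U_0\times\mathbf B$, where $\mathbf B$ is Bernoulli and $\mathbf U_0$ is ergodic, aperiodic and of entropy less than $\kappa$. By the Jewett--Krieger theorem \cite{Kr1}, $\mathbf U_0$ is isomorphic to an infinite, minimal, uniquely ergodic subshift $Z$, whose topological entropy is then less than $\kappa$. Theorem \ref{thm:main} gives $f$ with a unique measure of maximal entropy, isomorphic to the product of $\mathbf U_0$ and a Bernoulli shift with the same entropy as $\mathbf B$. Ornstein's theorem identifies this product with $\mathbf U$.
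\end{proof}

In both theorems the examples have jointly continuous holonomies and satisfy item (4) of Theorem \ref{thm:main}. Taking $\mathbf U$ Bernoulli and $a_k=k!$, we see that Bowen's formula and the equidistribution of periodic points can both fail even when the measure of maximal entropy is unique and Bernoulli.

\section{Further remarks and questions}

Questions 1 and 2 of \cite{COR} ask whether jointly continuous holonomies force finitely many periodic points of each period, or cw$_N$- or cw$_F$-expansiveness. One example answers all of these negatively. In the flat case, take a single infinite ladder at $o$, made of centered squares of side $c\lambda^{-l}$ with $c$ small. By Proposition \ref{prop:entropy} the entropy is at most $\log(3\lambda)$. The constant sequences $(v_i)$ give infinitely many fixed points over $0$. Let $y$ be the one with $v_i=\infty$ for all $i$, and let $y_t$ be the point over $0$ with $v_i=t+|i|$. They differ only at labels whose rectangles have both sides less than $c\lambda^{-t}$. By Lemmas \ref{lem:small} and \ref{lem:join}, for each $\eps>0$ the set $C^s_\eps(y)\cap C^u_\eps(y)$ contains $y_t$ for all large $t$, and so it is infinite.

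In the flat case, and so in this example and in Theorem \ref{thm:none}, the holonomies have a stronger property than the one in Proposition \ref{prop:hol}: rectangles close up with no change in the lengths of their sides in $\T^2$. Suppose that $y$ is joined to $y'=\Phi(x',0,S')$ over a short stable segment $I$, and to $y''=\Phi(x'',0,S'')$ over a short unstable segment $J$. Put $I^*=I+x''-\pi(y)$ and $J^*=J+x'-\pi(y)$. A rectangle containing $I^*\cup J^*$ contains $I\cup J$, so its label is present either at all of $y,y',y''$ or at none of them. By Lemma \ref{lem:join}, the point over $I^*\cap J^*$ with labels $S''(I^*,0)\cup S'(J^*,0)$ is joined to $y''$ over $I^*$ and to $y'$ over $J^*$.

Theorem \ref{thm:none} shows that finiteness of the local intersections does not give existence of a measure of maximal entropy. We do not know whether it gives uniqueness.

\begin{question}
Can a mixing cw$_F$-hyperbolic homeomorphism of finite entropy have two measures of maximal entropy?
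\end{question}

By \cite{ACOS}, the continuum in Theorem \ref{thm:none} cannot be replaced by a closed surface. Our spaces branch along the boundaries of the doubled rectangles, and the method says nothing about the following case.

\begin{question}
Does every mixing cw-hyperbolic homeomorphism of a closed manifold with finite entropy have a unique measure of maximal entropy?
\end{question}

\end{document}
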